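\documentclass[12pt,a4paper]{article}
\usepackage{microtype,amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title{A short proof of universality on the abscissa of absolute convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\p}[1]{\left( #1 \right)}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof of Andersson's universality theorem for the Riemann
zeta-function on the line $\Re(s)=1$, quoting only the theorems of Mergelyan and
Mertens. The proof also shows that a scaling factor of order $|C|^{-2}$ suffices,
where $C$ is the added constant.
\end{abstract}

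\section{Introduction and main result}

By Voronin's universality theorem \cite{Voronin} (see also \cite{Steuding}), vertical
shifts of $\zeta(s)$ approximate arbitrary zero-free analytic functions on closed
discs in the strip $\frac12<\Re(s)<1$. Andersson showed that universality fails on the
line $\Re(s)=1$ \cite{AndLine}, and later that it can be recovered there by rescaling
the variable and adding a large constant \cite[Theorem 1]{AndMain}. We prove the latter
result in the following sharper form.

\begin{thm}\label{th}
Let $f$ be continuous on a compact set $K\subset\C$ and analytic in its interior, where
$\C\setminus K$ is connected, and let $\varepsilon>0$. There are $C_0,\kappa>0$ such that
\begin{gather*}
 \liminf_{T\to\infty}\frac1T\operatorname{meas}\left\{t\in[0,T]:
 \max_{s\in K}\abs{\zeta(1+it+\delta s)+C-f(s)}<\varepsilon\right\}>0
\end{gather*}
for every complex $C$ with $|C|>C_0$ and every $0<\delta\le\delta_0:=\kappa|C|^{-2}$.
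\end{thm}

In \cite{AndMain} the number $\delta_0$ is unspecified. The statement there introduces
it before $C$, but the proof chooses it after $C$, and the theorem must be read in
the second order. Indeed, if $K$ contains a point $s$ with $\sigma=\Re(s)>0$, then
\begin{gather}\label{obstruction}
 \abs{\zeta(1+it+\delta s)}\le\zeta(1+\delta\sigma)\le1+(\delta\sigma)^{-1}
\end{gather}
for all $t$, so no fixed $\delta$ works for all large $C$.

The proof in \cite{AndMain} goes through a universality theorem for $\log\zeta$ whose
targets are Laplace transforms. It reproduces a smoothed Laplace density by pairing
consecutive primes, using the prime number theorem and a bound for prime gaps, and then
appeals to a limit theorem for $\log\zeta$. Andersson gave a second proof, in greater
generality, in \cite[Sections 2 and 4]{AndHurwitz} and \cite{AndJoint}. It keeps the
Laplace transform and replaces the pairing by a Riemann sum. From
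\cite[Section 4]{AndHurwitz} we borrow the device of producing a complex number $b$ by
giving the phase of $b$ to a block of primes whose reciprocals sum to about $|b|$.

Our observation is that no density has to be reproduced. We approximate $f$ by a fixed
finite sum $\sum_j c_je^{-j\lambda s}$ and use a single block for each term. For $j\ge1$
the block has to produce only $-c_j/C$. It is therefore so short that $p^{-\delta s}$
is nearly constant on it, and the resulting error is of second order in $1/|C|$. Apart
from an initial segment, the primes outside the blocks are given no phases at all.

\section{Proof of the main result}

\subsection{Main lemmas}

We quote two classical results. Mergelyan's theorem \cite[Theorem 20.5]{Rudin} says
that a function $f$ as in Theorem \ref{th} is a uniform limit of polynomials on $K$.
Mertens' elementary estimates \cite[Theorem 2.7]{MV} say that, for a constant $M$ and
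all $y\ge2$,
\begin{gather}\label{mertens}
 \sum_{p\le y}\frac{\log p}p=\log y+O(1),\qquad
 \sum_{p\le y}\frac1p=\log\log y+M+O\p{\frac1{\log y}}.
\end{gather}
Throughout, $p$ denotes a prime and logarithms have imaginary part in $(-\pi,\pi]$.

The first lemma evaluates the contribution of one block.

\begin{lem}\label{block}
Let $b=|b|u$ with $|u|=1$, let $0<\delta\le x$, and put
\[
 B(x,b)=\{p: x<\delta\log p\le xe^{|b|}\}.
\]
If $x,|b|,|s|\le H$ and $|\delta s|\le\frac1{10}$, then
\[
 -\sum_{p\in B(x,b)}\log\p{1-\frac u{p^{1+\delta s}}}
 =be^{-xs}+O_H\p{|b|^2x+\frac\delta x}.
\]
\end{lem}

The second passes from a finite Euler product to $\zeta$. In substance it is a standard
step in the method of Bohr and Voronin; we include a direct proof.

\begin{lem}\label{euler}
There is an absolute constant $y_0\ge2$ with the following property. Let $y\ge y_0$, let
$S$ be a finite set of primes containing all $p\le y$, and let
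\begin{gather}\label{Edef}
 E(z)=\prod_{p\in S}\p{1-\frac{a_p}{p^z}}^{-1},\qquad |a_p|=1.
\end{gather}
Then the set of $t\ge1$ such that
\[
 \max_{|z-1|\le1/10}\abs{\frac{\zeta(z+it)}{E(z)}-1}<3y^{-1/4}
\]
has positive lower density.
\end{lem}

Both lemmas are proved in Section \ref{lemmas}.

\subsection{Proof of Theorem \ref{th}}

By Mergelyan's theorem there is a polynomial $P$ with $|P-f|<\varepsilon/2$ on $K$.
Since $(1-e^{-\lambda s})/\lambda\to s$ uniformly on $K$ as $\lambda\to0$, we can fix
$\lambda>0$ such that
\begin{gather}\label{Q}
 Q(s):=P\p{\frac{1-e^{-\lambda s}}\lambda}=\sum_{j=0}^Jc_je^{-j\lambda s}
 \quad\text{satisfies}\quad \max_K|Q-f|<\frac\varepsilon2.
\end{gather}
In the rest of the proof $s\in K$, $|C|$ is large and $0<\delta\le|C|^{-2}$, so that
$|\delta s|\le\frac1{10}$. The implied constants and the meaning of ``large'' depend only
on $K$, $P$ and $\lambda$. We construct a product \eqref{Edef}, and write $\log E$ for the
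sum of the logarithms of its factors.

Put $y=e^{|C|}$ and $a_p=1$ for $p\le y$. By \eqref{mertens},
\[
 \ell:=-\sum_{p\le y}\log\p{1-\frac1p}=\log|C|+O(1).
\]
For these primes $\delta\log p\le1$, so $p^{-\delta s}=1+O(\delta\log p)$. By
\eqref{mertens} again, their contribution to $\log E(1+\delta s)$ is
$\ell+O(\delta|C|)=\ell+O(\sqrt\delta)$.

Next take the blocks $B_j=B(x_j,b_j)$ given by
\begin{align*}
 x_0&=\sqrt\delta, & b_0&=\log(-C)-\ell-c_0/C=O(1),\\
 x_j&=j\lambda,    & b_j&=-c_j/C\qquad(1\le j\le J).
\end{align*}
For $0\le j\le J$ the interval $(x_j,x_je^{|b_j|}]$ lies within $O(1/|C|)$ of $j\lambda$,
so the blocks are disjoint. Their primes exceed $y$, since
$x_j/\delta\ge\delta^{-1/2}\ge|C|$. Let $S$ consist of the primes $p\le y$ together with
the blocks, and put $a_p=b_j/|b_j|$ for $p\in B_j$. (If $b_j=0$, then $B_j$ is empty.)

By Lemma \ref{block}, the contribution of $B_0$ to $\log E(1+\delta s)$ is
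$b_0e^{-s\sqrt\delta}+O(\sqrt\delta)=b_0+O(\sqrt\delta)$, and that of $B_j$ for $j\ge1$ is
$b_je^{-j\lambda s}+O(|C|^{-2})$. Adding all the contributions gives
\[
 \log E(1+\delta s)=\log(-C)-\frac{Q(s)}C+O\p{|C|^{-2}+\sqrt\delta}.
\]
The last two terms are $O(1/|C|)$, so $e^w=1+w+O(|w|^2)$ yields
\[
 E(1+\delta s)=-C+Q(s)+O\p{|C|^{-1}+|C|\sqrt\delta}.
\]
In particular $E(1+\delta s)\ll|C|$. By Lemma \ref{euler} there is a set of $t$ of positive
lower density on which
$\zeta(1+it+\delta s)-E(1+\delta s)\ll|C|e^{-|C|/4}\ll|C|^{-1}$ for all $s\in K$.
For these $t$,
\[
 \max_{s\in K}\abs{\zeta(1+it+\delta s)+C-Q(s)}\ll|C|^{-1}+|C|\sqrt\delta.
\]
If $C_0$ is large enough and $\kappa\le1$ is small enough, the left side is less than
$\varepsilon/2$ whenever $|C|>C_0$ and $\delta\le\kappa|C|^{-2}$. Together with \eqref{Q}
this proves the theorem. \qed

\section{Proofs of the lemmas}\label{lemmas}

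\subsection{Proof of Lemma \ref{block}}

Implied constants depend only on $H$. For $p\in B=B(x,b)$ we have
$\delta\log p=x+O(|b|x)$, and so $p^{-\delta s}=e^{-xs}+O(|b|x)=O(1)$. As
$|p^{-1-\delta s}|\le2^{-9/10}$, it follows that
\[
 -\log\p{1-\frac u{p^{1+\delta s}}}=\frac{ue^{-xs}+O(|b|x)}p+O\p{\frac1{p^2}}.
\]
Now sum over $B$, using $\sum_{p\in B}1/p=|b|+O(\delta/x)$, which follows from
\eqref{mertens}, and $\sum_{p\in B}p^{-2}\ll e^{-x/\delta}\le\delta/x$. \qed

\subsection{Proof of Lemma \ref{euler}}

Write $\zeta(z+it)/E(z)=L(z+it)R(z,t)$, where
\[
 L(w)=\zeta(w)\prod_{p\in S}(1-p^{-w}),\qquad
 R(z,t)=\prod_{p\in S}\frac{1-a_pp^{-z}}{1-p^{-it}p^{-z}}.
\]
It suffices to prove that the set $G$ of $t\ge1$ with
\[
 \Phi(t):=\max_{|z-1|\le1/10}\p{|L(z+it)-1|^2+|R(z,t)-1|^2}<y^{-1/2}
\]
has positive lower density. We apply Cauchy's formula to $(L-1)^2$, and note that each
factor of $R$ is $1+O(|p^{-it}-a_p|)$. This gives
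\begin{gather}\label{Phi}
 \Phi(t)\le\frac1\pi\int_0^{2\pi}\abs{L\p{1+\tfrac15e^{i\theta}+it}-1}^2d\theta
 +A_S\sum_{p\in S}|p^{-it}-a_p|^2,
\end{gather}
where $A_S$ depends only on $S$. We average this against $|W(t)|^2$,
where\footnote{The weight $|W|^2$ is a product of Fej\'er kernels, as in the proof of
Kronecker's theorem by Bohr and Jessen \cite{BJ}.}
\[
 W(t)=\prod_{p\in S}\frac1{\sqrt k}\sum_{r=0}^{k-1}\p{\overline{a_p}\,p^{-it}}^r
 =\sum_m\alpha_mm^{-it}
\]
and the integer $k$ will be chosen later. We have $|W|^2\le k^{|S|}$, and
$\sum_m|\alpha_m|^2=1$ by unique factorization.

Let $\av{\,\cdot\,}$ denote the mean over $T\le t\le2T$, where $T\to\infty$, and allow
implied constants to depend on $S$ and $k$. If $N\ll T^2$ and $d_n\ll n^{-4/5}$, then
\begin{gather}\label{mean}
 \Big\langle\Big|\sum_{n\le N}d_nn^{-it}\Big|^2\Big\rangle=\sum_{n\le N}|d_n|^2+o(1).
\end{gather}
Indeed, since $\log(n/m)\ge(n-m)/n$, the off-diagonal terms contribute
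\[
 \ll\frac1T\sum_{m<n\le N}\frac{(mn)^{-4/5}}{\log(n/m)}
 \le\frac{N^{2/5}}T\sum_{m<n\le N}\frac1{m(n-m)}\ll\frac{(\log T)^2}{T^{1/5}}.
\]
When $W$ is multiplied by $1-\overline{a_p}\,p^{-it}$, its factor at $p$ telescopes to two
terms. So \eqref{mean} gives
\begin{gather}\label{m1}
 \av{|W|^2}\to1,\qquad\av{|W|^2\,|p^{-it}-a_p|^2}\to\frac2k\qquad(p\in S).
\end{gather}

Let $q=\prod_{p\in S}p$. There are $\varphi(q)x/q+O(1)$ positive integers $n\le x$ coprime
to $q$, so partial summation and analytic continuation give, for $\Re(w)\ge\frac45$ and
$w\ne1$,
\[
 L(w)-1=\sum_{\substack{1<n\le N\\(n,q)=1}}n^{-w}
 +\frac{\varphi(q)}q\,\frac{N^{1-w}}{w-1}+O\p{|w|N^{-4/5}}.
\]
Take $N=T^2$ and $w=z+it$ with $|z-1|\le\frac15$ and $T\le t\le2T$. The last two terms are
then $O(T^{-3/5})$. Every $n$ in the sum exceeds $y$. When the sum is multiplied by $W$,
the products $mn$ that occur are distinct, because $m$ has all its prime factors in $S$
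and $n$ has none there. Applying \eqref{mean} with $d_{mn}=\alpha_mn^{-z}$, we obtain,
uniformly in $z$,
\begin{gather}\label{m2}
 \av{|W|^2\,|L(z+it)-1|^2}\le\sum_{n>y}n^{-8/5}+o(1).
\end{gather}

By \eqref{Phi}, \eqref{m1} and \eqref{m2},
\[
 \limsup_{T\to\infty}\av{|W|^2\Phi}\le2\sum_{n>y}n^{-8/5}+\frac{2|S|A_S}k
 \le\frac12y^{-1/2},
\]
provided that $y$ exceeds an absolute constant and $k$ is then taken large enough.
Finally, $k^{|S|}\mathbf 1_G\ge|W|^2(1-y^{1/2}\Phi)$ for all $t\ge1$. Hence
$\liminf_{T\to\infty}\av{\mathbf 1_G}\ge\frac12k^{-|S|}$, and $G$ has positive lower
density. \qed

\section{Final discussion}

We close with two remarks.
\begin{enumerate}
\item The set $S$ in Lemma \ref{euler} may have arbitrary gaps above $y$. The bound
\eqref{m2} disposes of all the primes in these gaps at once, whereas
\cite{AndMain,AndHurwitz,AndJoint} assign cancelling phases to them. Since we take
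logarithms only of finite products, we need no information about the zeros of $\zeta$.
The intermediate result on $\log\zeta$, \cite[Theorem 2]{AndMain}, is neither used nor
reproved here.
\item If $K$ meets the half-plane $\Re(s)>0$, then \eqref{obstruction} shows that
$\delta_0\ll|C|^{-1}$ is necessary as $|C|\to\infty$. Thus the exponent $2$ in Theorem
\ref{th} cannot be replaced by any number less than $1$. We have not determined the best
exponent.
\end{enumerate}

\end{document}
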